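\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\mathop{\mathrm{Re}}}
\newcommand{\pf}{\noindent{\bf PROOF.}\quad}
\newcommand{\eop}{\hfill$\Box$\medskip}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exs}[thm]{Examples}

\title{Higher Mahler measures and Wallis integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}: Kurokawa, Lal\'in and Ochiai expressed the higher Mahler measures of $1-x$ as weighted sums of multiple zeta values. We give a short, self-contained proof of their formula from one recurrence of Wallis type. It uses no iterated integrals, no relations among multiple zeta values, and no gamma or hypergeometric functions.

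\section{Introduction}

The logarithmic Mahler measure of a non-zero polynomial $P\in\C[x]$ is the mean of $\log|P|$ on the unit circle. Kurokawa, Lal\'in and Ochiai \cite{KLO} began the study of the other moments of this function.

\begin{defn}
For an integer $k\ge0$, the $k$-higher Mahler measure of $P$ is
\[
m_k(P)=\int_0^1\log^k\left|P(\e^{2\pi\ii\theta})\right|\dd\theta .
\]
\end{defn}

The exponential generating function of these numbers is the zeta Mahler measure of Akatsuka \cite{A},
\[
Z(s,P)=\int_0^1\left|P(\e^{2\pi\ii\theta})\right|^s\dd\theta .
\]

The main theorem of \cite{KLO}, which is Theorem~3 there, evaluates $m_k(1-x)$ for every $k$ in multiple zeta values. For instance,
\[
m_2(1-x)=\frac{\zeta(2)}{2},\qquad
m_3(1-x)=-\frac{3\zeta(3)}{2},\qquad
m_4(1-x)=6\zeta(4)+\frac{3\zeta(2,2)}{2}.
\]
Borwein and Straub \cite{BS} related this theorem to log-sine integrals, and Zhou \cite{Z} obtained extensions to several variables.

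In this note we prove the theorem by following a quotient of two trigonometric integrals as the exponent grows in steps of $2$. The quotient starts at $Z(s,1-x)$ and tends to $1$, and each step removes one factor of the generating product of the multiple zeta values. Section~\ref{sec:main} contains the whole proof, followed by a comparison with earlier arguments. In Section~\ref{sec:further} we apply the same method to two related formulas.

\section{Higher Mahler measure of $1-x$}\label{sec:main}

\begin{thm}[Kurokawa, Lal\'in, Ochiai]\label{thm:main}
For every integer $k\ge1$,
\[
m_k(1-x)=(-1)^k\,k!\sum_{h\ge1}\frac1{4^h}
\sum_{\substack{b_1+\dots+b_h=k\\ b_i\ge2}}\zeta(b_1,\dots,b_h),
\]
where
\[
\zeta(b_1,\dots,b_h)=\sum_{0<n_1<\dots<n_h}\frac1{n_1^{b_1}\cdots n_h^{b_h}} .
\]
\end{thm}

We shall read off the theorem from the following product, which is proved below.

\begin{prop}\label{prop:prod}
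For $0<s<1$,
\[
Z(s,1-x)=\prod_{n=1}^\infty\left(1+\frac{s^2}{4n(n+s)}\right).
\]
\end{prop}

\pf (of Theorem~\ref{thm:main}) Let $0<s<1$. In Proposition~\ref{prop:prod}, expand $|1-x|^s$ as an exponential series and each fraction as a geometric series:
\begin{align*}
\sum_{k=0}^\infty m_k(1-x)\frac{s^k}{k!}
&=\prod_{n=1}^\infty\left(1+\frac14\sum_{b\ge2}\frac{(-s)^b}{n^b}\right)\\
&=1+\sum_{h\ge1}\frac1{4^h}\sum_{b_1,\dots,b_h\ge2}
\zeta(b_1,\dots,b_h)\,(-s)^{b_1+\dots+b_h}.
\end{align*}
We may integrate term by term because the exponential series is dominated by $|1-x|^s+|1-x|^{-s}$, which is integrable on the circle. We may multiply out and regroup because $\sum_{n\ge1,\,b\ge2}(s/n)^b\le\zeta(2)/(1-s)$. Now compare the coefficients of $s^k$.
\eop

\pf (of Proposition~\ref{prop:prod}) For $p>0$, $0\le q\le1$ and $n=0,1,2,\dots$, define the positive numbers
\[
I_p(q)=\frac1\pi\int_{-\pi/2}^{\pi/2}(2\cos t)^p\cos(qt)\dd t,
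\qquad
R_n=\frac{I_{s+2n}(0)}{I_{s+2n}(s)} .
\]
It suffices to show that
\[
R_0=Z(s,1-x),\qquad
R_{n-1}=\left(1+\frac{s^2}{4n(n+s)}\right)R_n,\qquad
\lim_{n\to\infty}R_n=1 .
\]

{\em The initial value.} Parametrize the unit circle by $x=-\e^{2\ii t}$ with $|t|\le\pi/2$, so that $1-x=(2\cos t)\,\e^{\ii t}$. Then $I_s(0)$ is the mean of $|1-x|^s$, and $I_s(s)$ is the mean of $\re\,(1-x)^s$. The principal branch of $(1-x)^s$ is holomorphic for $|x|<1$ and continuous for $|x|\le1$, so its mean is its value at $0$. Thus $I_s(s)=1$ and $R_0=Z(s,1-x)$.

{\em The recurrence.} For $p>2$, the function $f(t)=(2\cos t)^p$ and its derivative vanish at $\pm\pi/2$, and
\[
f''(t)+p^2f(t)=4p(p-1)(2\cos t)^{p-2}.
\]
Multiply by $\cos(qt)$ and integrate, taking the term with $f''$ twice by parts. The result is
\begin{equation}\label{eq:rec}
(p^2-q^2)\,I_p(q)=4p(p-1)\,I_{p-2}(q).
\end{equation}
Take $p=s+2n$ with $n\ge1$, and divide the case $q=0$ by the case $q=s$:
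\[
R_{n-1}=\frac{p^2}{p^2-s^2}\,R_n=\left(1+\frac{s^2}{4n(n+s)}\right)R_n .
\]

{\em The limit.} For $|t|\le\pi/2$ we have $1\ge\cos(st)\ge\cos t\ge\cos^2t$. Together with (\ref{eq:rec}), this gives
\[
I_p(0)\ge I_p(s)\ge\frac14 I_{p+2}(0)=\frac{p+1}{p+2}\,I_p(0).
\]
Hence $1\le R_n\le1+1/(2n+1)$, and $R_n\to1$.
\eop

\begin{exs}
For $k=1$ the sum in Theorem~\ref{thm:main} is empty, so $m_1(1-x)=0$. The cases $k=2,3,4$ appear in the introduction, and the next two are
\begin{align*}
m_5(1-x)&=-30\zeta(5)-\frac{15}{2}\bigl(\zeta(2,3)+\zeta(3,2)\bigr),\\
m_6(1-x)&=180\zeta(6)+45\bigl(\zeta(2,4)+\zeta(3,3)+\zeta(4,2)\bigr)
+\frac{45}{4}\zeta(2,2,2).
\end{align*}
The proof of Proposition~\ref{prop:prod} is also valid at $s=1$, where it gives Wallis's product
\[
\frac4\pi=\frac{3\cdot3}{2\cdot4}\cdot\frac{5\cdot5}{4\cdot6}
\cdot\frac{7\cdot7}{6\cdot8}\cdots .
\]
\end{exs}

\begin{rem}\normalfont
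The proof of Theorem~\ref{thm:main} in \cite[Section~2.1]{KLO} writes $\log^k|1-x|$ in terms of iterated integrals and converts these into products of nested sums. It then counts the interlacings of the summation indices and applies the duality of multiple zeta values.

A second route is indicated in \cite[Remark~6 and Theorem~14]{KLO}, and it is the closest to ours. There the beta integral, the duplication formula and the Weierstrass product for $\Gamma$ give
\begin{equation}\label{eq:gamma}
Z(s,1-x)=\frac{\Gamma(1+s)}{\Gamma(1+s/2)^2}
=\prod_{n=1}^\infty\frac{\left(1+\frac{s}{2n}\right)^2}{1+\frac sn}.
\end{equation}
The first equality is classical; see \cite[(7.109)]{L} and also \cite{A}. The product is next written as the exponential of a series of zeta values, and a theorem of Ohno and Zagier \cite{OZ} leads from there to multiple zeta values.

The product in (\ref{eq:gamma}) agrees factor by factor with ours, so the statement of Proposition~\ref{prop:prod} is known. Generating multiple zeta values by multiplying out a product is also a standard device, and it already removes the appeal to \cite{OZ}. Even so shortened, the second route rests on three theorems about $\Gamma$. The usual proof of just one of them, that Euler's integral equals the Weierstrass product \cite[\S12.2]{WW}, consists of a recurrence obtained by parts and a passage to the limit. In our proof one such recurrence and one limit, with the mean value property, replace all three.
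\end{rem}

\begin{rem}\normalfont
The integrals $I_p(q)$ go back at least to Cauchy, and (\ref{eq:rec}) is a classical reduction formula. The idea of comparing $I_p(q)$ with $I_p(0)$ as $p\to\infty$ is taken from the elementary proof of Euler's sine product given by Salwinski \cite{S}, in which $p$ runs through the even integers. Matsuoka's evaluation of $\zeta(2)$ \cite{M} is an earlier argument of the same kind.

What we add is to start at $p=s$ and to use the same number as the frequency, $q=s$. This choice makes the denominator of $R_0$ equal to $1$ and turns $p^2-q^2$ into $4n(n+s)$, which accounts for the weights $4^{-h}$. We do not know of an earlier proof of Theorem~\ref{thm:main} along these lines.
\end{rem}

\section{Further consequences}\label{sec:further}

Nothing in this section is needed for Theorem~\ref{thm:main}.

\subsection{$Z(s,1-x)$ and single zeta values}

Write the factors in Proposition~\ref{prop:prod} as $(1+\frac{s}{2n})^2/(1+\frac sn)$ and take logarithms. The terms linear in $s$ cancel, and the remaining double series converges absolutely. Summing over $n$ first, we find
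\[
Z(s,1-x)=\exp\left(\sum_{k=2}^\infty\frac{(1-2^{1-k})\,\zeta(k)}{k}\,(-s)^k\right).
\]
Both sides are holomorphic for $|s|<1$, so the identity extends from $0<s<1$ to this disc. This is \cite[Theorem~14]{KLO}. It shows that $m_k(1-x)$ is a polynomial in $\zeta(2),\dots,\zeta(k)$ with rational coefficients.

\subsection{Separating the depths}

Changing the frequency in the numerator of $R_n$ replaces the weight $1/4$ by a variable, and so isolates the contribution of each $h$. The resulting formula could also be deduced from Cauchy's evaluation of $I_p(q)$ together with \cite{OZ}.

\begin{thm}
For $u\in\C$, put $L_u(x)=\log|1-x|+\ii u\arg(1-x)$, with the principal value of the argument. For every integer $k\ge1$,
\[
\int_0^1L_u(\e^{2\pi\ii\theta})^k\dd\theta
=(-1)^k\,k!\sum_{h\ge1}\left(\frac{1-u^2}{4}\right)^h
\sum_{\substack{b_1+\dots+b_h=k\\ b_i\ge2}}\zeta(b_1,\dots,b_h).
\]
\end{thm}

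\pf Both sides are polynomials in $u$, so we may assume that $0\le u\le1$. For $0<s<1$, put $R'_n=I_{s+2n}(us)/I_{s+2n}(s)$. Since $\cos(st)\le\cos(ust)\le1$ for $|t|\le\pi/2$, we have $1\le R'_n\le R_n$, and hence $R'_n\to1$. By (\ref{eq:rec}), $R'_{n-1}/R'_n=(p^2-u^2s^2)/(p^2-s^2)$ with $p=s+2n$. Therefore
\[
I_s(us)=R'_0=\prod_{n=1}^\infty\left(1+\frac{1-u^2}{4}\cdot\frac{s^2}{n(n+s)}\right).
\]
For $x=-\e^{2\ii t}$ we have $\exp(sL_u(x))=(2\cos t)^s\e^{\ii ust}$, whose imaginary part is odd in $t$. Thus $I_s(us)$ is the mean of $\exp(sL_u)$ on the circle. Its exponential series is dominated by $\e^{\pi/2}(|1-x|^s+|1-x|^{-s})$, so we may expand both sides and compare the coefficients of $s^k$ as in the proof of Theorem~\ref{thm:main}.
\eop

\end{document}
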